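\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\Z{\mathbb Z}
\def\HWP{{\rm HWP}}

\title{A complete solution of the Hamilton-Waterloo Problem with odd orders $mnt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform Hamilton-Waterloo problem is to split the complete graph $K_v$ into $\alpha$ $C_m$-factors and $\beta$ $C_n$-factors. When $n\geq m\geq 3$ are odd and $v$ is an odd multiple of $mn$, Burgess, Danziger and Traetta solved it apart from several infinite families of possible exceptions. These include $\beta=1$ and $\beta=3$ and, for $v=mn$, all $1\leq\beta\leq(n-3)/2$. We decide all of the remaining cases: a solution exists whenever $\alpha+\beta=(v-1)/2$, with the single exception $(v,m,n,\beta)=(15,3,5,1)$. In particular, the problem is completely solved for odd orders when the cycle lengths are coprime.
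\end{abstract}

Keywords: 2-Factorizations, Resolvable Cycle Decompositions, Hamilton-Waterloo Problem, Circulant Graphs.

\section{Introduction}

A {\em $C_m$-factor} of a graph $G$ is a spanning subgraph whose components are all $m$-cycles, and a {\em $C_m$-factorization} is a partition of $E(G)$ into such factors. We write $G[n]$ for the graph obtained by replacing each vertex of $G$ with $n$ independent vertices and each edge with a $K_{n,n}$. Factorizations with one cycle length are well understood, and we need the following cases.

\begin{theorem}[\cite{ASSW,Liu,RW}]\label{uniform}
Let $m\geq3$, $t\geq 3$ and $z\geq1$ be odd, with $m\mid tz$. Then $K_t[z]$ has a $C_m$-factorization. In particular, so does $K_v$ for every odd multiple $v$ of $m$.
\end{theorem}

The Hamilton-Waterloo problem allows two cycle lengths. Let $\HWP(G;m,n)$ be the set of pairs $(\alpha,\beta)$ for which $G$ decomposes into $\alpha$ $C_m$-factors and $\beta$ $C_n$-factors, and abbreviate $\HWP(K_v;m,n)$ to $\HWP(v;m,n)$. Counting degrees in $K_v$ shows that $v$ must be odd and $\alpha+\beta=(v-1)/2$.

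The problem was first studied systematically in \cite{ABBE}, where it is shown that $(6,1)\notin\HWP(15;3,5)$. The first result for arbitrary odd $m$ and $n$ is due to Burgess, Danziger and Traetta \cite{BDT17}. Wang, Lu and Cao \cite{WLC} removed its sporadic possible exceptions, which leaves the following.

\begin{theorem}[\cite{BDT17,WLC}]\label{known}
Let $n\geq m\geq3$ and $t\geq1$ be odd, and let $\alpha,\beta\geq0$ with $\alpha+\beta=(mnt-1)/2$. Then $(\alpha,\beta)\in\HWP(mnt;m,n)$, except possibly when
\begin{itemize}
\item $t>1$ and $\beta\in\{1,3\}$, or
\item $t=1$ and either $1\leq\beta\leq\frac{n-3}2$, or $\beta\in\{\frac{n+1}2,\frac{n+5}2\}$, or $m=3$ and $\alpha\in\{2,4\}$.
\end{itemize}
\end{theorem}

Parts of these gaps have been closed for special cycle lengths. See \cite{WLC} for $n\equiv1\pmod{2m}$, and \cite{AKKPO} for $m=3$ with $3\mid n$. For the two smallest pairs, Wang, Chen and Cao completed the solution.

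\begin{theorem}[\cite{WCC}]\label{357}
Let $n\in\{5,7\}$, let $v$ be an odd multiple of $3n$, and let $\alpha,\beta\geq0$ with $\alpha+\beta=(v-1)/2$. Then $(\alpha,\beta)\in\HWP(v;3,n)$ if and only if $(v,\alpha,\beta)\neq(15,6,1)$.
\end{theorem}

Theorem~\ref{known} was extended to multiples of ${\rm lcm}(m,n)$ in \cite{BDT18}, but $\beta\in\{1,3\}$ and $v={\rm lcm}(m,n)$ remained as possible exceptions; see the survey \cite{survey}. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved the Hamilton-Waterloo problem for all sufficiently large $v$, without an explicit bound. We prove the following, which has no restriction on size and leaves no case undecided.

\begin{theorem}\label{main}
Let $n\geq m\geq 3$ be odd, let $t\geq1$ and let $\alpha,\beta\geq0$. Then $(\alpha,\beta)\in\HWP(mnt;m,n)$ if and only if $t$ is odd, $\alpha+\beta=(mnt-1)/2$ and $(m,n,t,\beta)\neq(3,5,1,1)$.
\end{theorem}

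The method of \cite{BDT17} splits $K_{mn}$ into $m$ copies of $K_n$ and copies of $C_m[n]$, and factors these separately. This forces $\beta\geq(n-1)/2$. We instead absorb edges of the copies of $K_n$ into $C_m$-factors, a few differences at a time. Section~\ref{prelim} sets up the tools. Section~\ref{five} treats $K_{mn}$ for $m\geq5$, and Section~\ref{three} treats $m=3$. Theorem~\ref{main} is deduced in Section~\ref{mainsec}.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq m\geq3$ are odd, $h=(n-1)/2$, and $[a,b]$ is the set of integers from $a$ to $b$.

\subsection{Circulant Graphs}

A {\em difference} of $\Z_n$ is a pair $\pm d$ with $d\neq0$, which we represent by either member. For a set $D$ of differences, $\langle D\rangle_n$ is the graph on $\Z_n$ with edges $\{x,x+d\}$, $d\in D$. We call $D$ {\em admissible} if it can be partitioned into single units and pairs $\{d,d'\}$ with $d-d'$ a unit. Every interval $[w,h]$ with $w\geq1$ is admissible: pair consecutive integers, leaving the unit $h$ alone if necessary.

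\begin{lemma}[\cite{ASSW,BFM,BDT17}]\label{adm}
Let $D$ be admissible.
\begin{enumerate}
\item $\langle D\rangle_n$ decomposes into $|D|$ Hamiltonian cycles.
\item Let $c_0,\ldots,c_{m-1}\in\Z_n$ have sum $0$. The graph on $\Z_m\times\Z_n$ joining $(i,x)$ to $(i+1,x+c_i\pm d)$, $d\in D$, decomposes into $2|D|$ $C_n$-factors.
\end{enumerate}
\end{lemma}

Part 1 holds because connected 4-regular Cayley graphs of abelian groups have Hamiltonian decompositions \cite{BFM}. Part 2 with all $c_i=0$ follows by the projection construction of \cite{ASSW}, as stated in \cite[Section 2.2]{BDT17}. The general case is isomorphic to this one, by translating each set $\{i\}\times\Z_n$ separately.

We quote two further results.

\begin{theorem}[\cite{BDT17}]\label{C3n}
For odd $n\geq3$ and $0\leq\alpha\leq n$ we have $(\alpha,n-\alpha)\in\HWP(C_3[n];3,n)$, except possibly when $\alpha\in\{2,4,n-3,n-1\}$ or $(n,\alpha)=(11,6),(13,8),(15,8)$.
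\end{theorem}

A connected 6-regular circulant $\langle a,b,a+b\rangle_N$ triangulates the torus. The classification of the 4-colourable 6-regular triangulations of the torus, due to Collins and Hutchinson, Yeh and Zhu \cite{YZ} and Sankarnarayanan (see \cite[Section 4]{San}), contains the following.

\begin{theorem}[\cite{San,YZ}]\label{torus}
Let $\gcd(N,6)=1$. A connected 6-regular circulant $\langle a,b,a+b\rangle_N$ is 4-colourable unless it is isomorphic to $\langle1,2,3\rangle_N$ or $N\in\{13,17,19,25,37\}$.
\end{theorem}

\subsection{Rows and Pieces}

We take $K_{mn}$ on $\Z_m\times\Z_n$, write $i_x$ for $(i,x)$, and call $\{i\}\times\Z_n$ {\em layer $i$}. An edge is {\em inner} if it lies in one layer, and a {\em cross} edge otherwise. The inner edge $i_xi_y$ has difference $\pm(y-x)$. The cross edge $i_xj_y$ has difference $y-x$ from layer $i$ to layer $j$. A {\em translate} of a subgraph is obtained by adding a constant to all subscripts, and the $n$ translates of an edge form a {\em class}. We may also {\em shift} the layers, translating each by its own constant. This preserves inner differences.

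A {\em row} is an $m$-cycle meeting every layer. Its translates form a $C_m$-factor, called a {\em row factor}.

Fix a $C_m$-factor $Q$ and call its cycles {\em columns}. A {\em piece} is a union of vertex-disjoint $m$-cycles whose vertex set is a union of columns.

\begin{lemma}\label{colour}
Let $\mathcal P$ be a set of pieces, edge-disjoint from each other and from $Q$, such that every column lies in exactly $r$ of them. Suppose that $\mathcal P$ can be coloured with $r+1$ colours so that pieces of the same colour are vertex-disjoint. Then the union of $Q$ and the pieces decomposes into $r+1$ $C_m$-factors.
\end{lemma}
\begin{proof}
Each column misses exactly one colour. The pieces of a given colour, together with the columns that miss it, form a $C_m$-factor.
\end{proof}

Partial parallel classes are completed by columns in this way in \cite{WLC}, for almost resolvable cycle systems. The use of colourings to resolve inflated designs goes back to Rees \cite{Rees}. The new point is that very small pieces suffice.

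\begin{cor}\label{short}
Let $R$ be a row and let $e\in\Z_n\setminus\{0\}$ have order other than $5$. Let $P$ be a piece on the columns $R-e$, $R$, $R+e$ whose edges lie in distinct classes, none of them used by $R$. Then the classes used by $P$ and $R$ decompose into four $C_m$-factors.
\end{cor}
\begin{proof}
The order of $e$ is odd and is neither 1 nor 5, so it is a sum of 3s and 4s. Colour each cyclic sequence $P+x,\ P+x+e,\ P+x+2e,\ldots$ with consecutive strings $123$ and $1234$. Any three consecutive pieces get different colours, so Lemma~\ref{colour} applies with $r=3$.
\end{proof}

\section{Factoring $K_{mn}$, $m\geq5$}\label{five}

Let $n>m\geq5$. By Lemma~\ref{adm}, the complete graph on the layers decomposes into Hamiltonian cycles $H_1,\ldots,H_{(m-1)/2}$, where
\[
H_1=(0,1,\ldots,m-1),\qquad H_2=(0,2,\ldots,m-1,1,3,\ldots,m-2).
\]
Let $R_j$ be a row following $H_j$ with the successive differences below, which sum to zero in each case:
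\begin{align*}
R_1&:\quad 1,-2,2,-2,\ldots,2,-2,1;\\
R_2&:\quad -1,\underbrace{2,\ldots,2}_{(m-1)/2},\underbrace{-2,\ldots,-2}_{(m-3)/2},-1;\\
R_j&:\quad 1,1,-2,1,-1,\ldots,1,-1\qquad(j\geq3).
\end{align*}
We take $R_1=(0_0,1_1,2_{-1},3_1,\ldots,(m-2)_1,(m-1)_{-1})$. Let $xR_j$ be the row obtained by multiplying all subscripts by $x$. The differences of $R_j$ are units, so the row factors of the rows $xR_j$, $x\in\Z_n$, partition the cross edges.

\begin{lemma}\label{trade}
Let $d\in\Z_n\setminus\{0\}$ have order other than $5$. Take the row factors of $dR_1$, $(-d)R_1$ and $dR_2$, the inner edges of difference $2d$ in layers $0,\ldots,m-2$, and those of difference $4d$ in layer $m-1$. Their union decomposes into four $C_m$-factors.
\end{lemma}
\begin{proof}
Consider the following $m$-cycles, for the moment with integer subscripts:
\begin{align*}
A&=(0_{-2},0_0,\;2_{-1},2_{-3},\;\ldots,\;(m-3)_{-1},(m-3)_{-3},\;(m-1)_{-1}),\\
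B&=(0_2,\;1_1,1_3,\;3_1,3_3,\;\ldots,\;(m-2)_1,(m-2)_3),\\
C&=(1_{-1},2_1,3_{-1},\ldots,(m-2)_{-1},\;(m-1)_1,(m-1)_{-3}).
\end{align*}
Here $A$ visits the even layers, and $B$ visits layer 0 and the odd layers. The three cycles partition the vertices of $R_1-2$, $R_1$ and $R_1+2$. Their edges are as follows.
\begin{itemize}
\item There is one inner edge in each layer. It has difference 4 in layer $m-1$ and 2 elsewhere.
\item There is one edge along each edge of $H_1$. The difference is $-1$ from layer 0 to layer 1 (in $B$), then $2,-2,\ldots,2$ (in $C$), and $-1$ from layer $m-1$ to layer 0 (in $A$). These are the differences of $(-1)R_1$.
\item There is one edge along each edge of $H_2$. The differences are $-1,2,\ldots,2$ (in $A$), then $2$ from layer $m-1$ to layer 1 (in $C$), then $-2,\ldots,-2,-1$ (in $B$). These are the differences of $R_2$.
\end{itemize}
Multiply all subscripts by $d$ and apply Corollary~\ref{short} with $R=dR_1$ and $e=2d$.
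\end{proof}

We call this operation {\em absorbing} $d$. For different $d\in[1,h]$ it uses disjoint sets of edges.

\begin{theorem}\label{m5}
Let $n>m\geq5$ be odd and $\beta\in[1,h-1]\cup\{h+1,h+3\}$. Then $(\frac{mn-1}2-\beta,\beta)\in\HWP(mn;m,n)$.
\end{theorem}
\begin{proof}
Every row factor not otherwise used below is kept as a $C_m$-factor.

Let $L$ be $[1,h]$, with $n/5$ and $2n/5$ removed if $5\mid n$. In that case $n\geq15$. So $1\in L$ always, and consecutive members of $L$ differ by 1 or 2. Suppose that $\beta\leq|L|$, and let $D$ consist of the $\beta$ smallest members of $L$. Pairing consecutive members, with 1 left alone if $\beta$ is odd, shows that $D$ is admissible. Absorb every $d\in L\setminus D$.

If $5\mid n$, let $N$ be the subgroup of order 5. The row factors of the $xR_j$ with $x\in N$, together with the inner edges with differences in $N$, form $n/5$ disjoint copies of $K_{5m}$. Factor these by Theorem~\ref{uniform}. The inner edges left in each layer form $\langle2D\rangle_n$ or $\langle4D\rangle_n$, and so give $\beta$ $C_n$-factors. This covers $\beta\leq h-2$.

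For the other values, absorb only $d=1$. Since $[2,h]$ is admissible, the inner edges give $h-1$ $C_n$-factors. It remains to obtain two more from the edges along $H_j$, for each $j\in\{1,2\}$.

As $n\geq7$, the elements $3,5,7,9,11$ of $\Z_n$ are distinct and differ from $\pm1$. So the five row factors of $xR_j$ for these $x$ are unused. Shift the layers so that $7R_j$ has all differences zero. The five factors then have differences $\{0,\pm2,\pm4\}$ along two edges of $H_j$, and $\{0,\pm4,\pm8\}$ along the other $m-2$. By Lemma~\ref{adm}, the differences $\pm4$ give two $C_n$-factors.

The other differences form three rows. Use the cyclic permutations of $(0,8,-8)$ along three edges of the second kind. Group the remaining edges of $H_j$ into pairs of the same kind, and use opposite differences along the two edges of each pair.
\end{proof}

\section{Factoring $K_{3n}$}\label{three}

Now let $m=3$, so that $\alpha+\beta=3h+1$ and the cross edges form $C_3[n]$. We say that $\beta$ is {\em realized} if $(3h+1-\beta,\beta)\in\HWP(3n;3,n)$.

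Let $[S_0,S_1,S_2]$ be the graph of cross edges whose difference from layer $i$ to layer $i+1$ lies in $S_i$. A row factor is described by a vector of differences $(r_0,r_1,r_2)$ with sum zero.

\subsection{Case $3\mid n$}

Only $\beta=1$ needs a new idea in the next lemma; compare \cite{AKKPO} for the other values.

\begin{lemma}\label{div3}
Let $n=3q$ with $q\geq3$ odd. Then $(n-\beta,\beta)\in\HWP(C_3[n];3,n)$ for all $\beta\in[0,n]$. Consequently every $\beta\in[0,3h+1]$ is realized.
\end{lemma}
\begin{proof}
Suppose that $\beta\neq1$. Write $\beta$ as a sum of three members of $\{0\}\cup[2,q]$, one for each coset of $3\Z_n$. We can then choose a permutation $\pi$ of $\Z_n$ that moves exactly $\beta$ points and is a product of disjoint cycles of the forms $(x,x+3)$ and $(x,x+3,x+6)$. The 2-factors $[\{\pi(x)\},\{x\},\{-2x\}]$ partition $C_3[n]$. Their cycles have length 3 if $\pi(x)=x$. Otherwise $\pi(x)-x$ has order $q$, and they have length $3q$.

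Now let $\beta=1$. Let $K=K_{3,3,3}$ have three copies of $\Z_3$ as its parts, and identify its triangles with the vectors $(a,b,c)\in\Z_3^3$. For $s=0,1$, the triangles with $a+b+c=s$ form a $C_3$-factorization $\mathcal T_s$ of $K$, the factors being indexed by $b-a$.

Each edge of $K$ lies in one triangle of $\mathcal T_0$ and one of $\mathcal T_1$. So the edges of $K$ can be viewed as the edges of a bipartite graph whose vertices are these 18 triangles. This graph is connected, because its edges correspond to adding 1 to one coordinate. By working inwards from the leaves of a spanning tree, we can give its edges integer weights $\tau$ with any prescribed vertex sums whose totals on the two sides agree. Choose $\tau$ so that the three triangles of $\mathcal T_1$ with $a=b$ have weights $1,1,-2$, and the other 15 have weight 0.

Take $C_3[n]$ on $V(K)\times\Z_q$ and let $(w_0,w_1,w_2)=(1,1,-2)$. For $x\in\Z_q$, let $K(x)$ join $(u,y)$ to $(u',y+\tau(uu')+w_ix)$ whenever $u$ is in part $i$ and $u'$ is in part $i+1$. The graphs $K(x)$ partition $C_3[n]$. In $K(x)$, a triangle of weight 0 lifts to $q$ triangles, and a triangle of weight $1$ or $-2$ lifts to one $n$-cycle. Lift $\mathcal T_0$ for $x\neq0$ and $\mathcal T_1$ for $x=0$. This gives exactly one $C_n$-factor.

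Finally, by Theorem~\ref{uniform} the layers can be factored either into triangles or into Hamiltonian cycles. This realizes $[0,n]$ and $[h,h+n]$.
\end{proof}

For the rest of this section, $\gcd(n,6)=1$ and $n\geq11$.

\subsection{Absorbing One or Two Differences}

Let $\delta$ be a unit and let $c_0+c_1+c_2=0$. We call $[c_0+W,c_1+W,c_2+W]$ a {\em $k$-window of step $\delta$} if $W=\{0,\pm\delta,\ldots,\pm k\delta\}$, and a {\em twisted pair} if $W=\{\pm\delta\}$. A twisted pair gives two $C_n$-factors by Lemma~\ref{adm}. The pieces in the next proof consist of the triangles of Bose \cite{Bose}.

\begin{lemma}\label{bose}
\leavevmode
\begin{enumerate}
\item A 1-window of step $\delta$, together with all inner edges of difference $2\delta$, has a $C_3$-factorization.
\item If $n\equiv1\pmod6$, so does a 2-window of step $\delta$ together with all inner edges of differences $2\delta$ and $4\delta$.
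\end{enumerate}
\end{lemma}
\begin{proof}
After shifting and scaling we may assume that $c_i=0$ and $\delta=1$. Take the columns $(0_x,1_x,2_x)$. Let $P_{e,x}$ be the piece with triangles $(i_{x-e},i_{x+e},(i+1)_x)$, $i\in\Z_3$. It uses cross differences $\pm e$ and inner difference $2e$. Part 1 is Corollary~\ref{short} applied to $P_{1,0}$.

For part 2, colour $P_{1,0},P_{1,1},P_{1,2},\ldots$ with one string $7123$ followed by strings $123$. Colour $P_{2,4},P_{2,6},P_{2,8},\ldots$ with one string $7456$ followed by strings $456$. The two pieces of colour 7 are disjoint, so Lemma~\ref{colour} applies with $r=6$.
\end{proof}

\begin{lemma}\label{tile}
Let $\delta$ be a unit.
\begin{enumerate}
\item $C_3[n]$ decomposes into a 1-window of step $\delta$, $j$ twisted pairs and $n-3-2j$ row factors, for $j=0,1$, and also for $j=2$ if $n\neq11,17$.
\item If $n\equiv1\pmod6$ and $n\geq19$, then $C_3[n]$ decomposes into a 2-window of step $\delta$ and $n-5$ row factors.
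\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, assume that $\delta=2$. Split $\Z_n$ into intervals $z+[-k,k]$ of odd lengths $\ell=2k+1$. To each interval attach the {\em block}
\[
[\,z+X_\ell,\ z+X_\ell,\ -2z+\{0,\pm2,\ldots,\pm2k\}\,],
\]
with $X_\ell$ as specified below. If the sets $z+X_\ell$ partition $\Z_n$, then the blocks partition $C_3[n]$. By shifting, it is enough to decompose each block for $z=0$.

1. Let $X_3=\{0,\pm2\}$ and $X_5=\{0,\pm1,\pm3\}$. These arise from $[-k,k]$ by replacing $\pm k$ with $\pm(k+1)$. So neighbouring intervals exchange their end points, and we have a partition.

A block of length 3 is a 1-window. It also splits into three rows, the cyclic permutations of $(0,2,-2)$. A block of length 5 splits into the rows
\[
(0,0,0),\quad\pm(3,1,-4),\quad\pm(1,-3,2).
\]
It also splits into the rows $(0,0,0)$, $(3,1,-4)$, $(-1,-3,4)$ and the twisted pair $[\{-3,1\},\{-1,3\},\{\pm2\}]$.

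Now write $n$ as a sum of 3s and 5s with at least one 3. Use two 5s if $n\equiv1\pmod6$, one 5 if $n=11,17$, and four 5s otherwise.

2. Let $X_5=\{0,\pm2,\pm4\}$ and $X_7=\{0,\pm1,\pm3,\pm5\}$. These arise by replacing $\pm(k-1)$ with $\pm(k+2)$, which is again an exchange between neighbouring intervals. A block of length 5 is a 2-window, and it also splits into the rows
\[
(0,2,-2),\ (2,-4,2),\ (-2,-2,4),\ (4,0,-4),\ (-4,4,0).
\]
A block of length 7 splits into $(0,0,0)$ and the rows
\[
(-1,-5,6),\ (-5,1,4),\ (1,-3,2),\ (-3,5,-2),\ (5,-1,-4),\ (3,3,-6).
\]
The number $n-5$ is 14, 20 or at least 26, and so is a sum of 5s and 7s.
\end{proof}

\begin{lemma}\label{middle}
The values $\beta=h-1$, $h+1$ and $3h-3$ (that is, $\alpha=4$) are realized. So is $h+3$ if $n\neq11,17$.
\end{lemma}
\begin{proof}
Use a 1-window of step 1 to absorb the inner difference 2. The other inner differences form the admissible set $\{1\}\cup[3,h]$ and give $h-1$ $C_n$-factors. Lemma~\ref{tile} now gives $\beta=h-1+2j$. For $\alpha=4$, take the window with $c_i=0$ and apply Lemma~\ref{adm} to the cross differences $\pm[2,h]$.
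\end{proof}

\subsection{Case $\beta<h$, $n\geq23$, $n\neq25$}

A {\em triple} is a set of three distinct differences that can be represented as $a,b,a+b$. It is {\em good} if $\langle a,b,a+b\rangle_n$ is 4-colourable. The link between such colourings and colourings of cyclic triple systems is studied in \cite{MNR}.

\begin{lemma}\label{good}
The inner edges with differences in a good triple, together with any one row factor, have a $C_3$-factorization.
\end{lemma}
\begin{proof}
Shift the layers so that the row is $(0,0,0)$. Let $P_x$ consist of the triangle $\{x,x+a,x+a+b\}$ taken in all three layers. Two such pieces $P_x$ and $P_y$ meet exactly when $xy$ is an edge of $\langle a,b,a+b\rangle_n$. Apply Lemma~\ref{colour} with $r=3$.
\end{proof}

\begin{lemma}\label{triples}
Let $n\geq23$ and $n\neq25$. The differences of $\Z_n$ can be partitioned into $s$ good triples and a set $D$ of units so that the following hold.
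\begin{enumerate}
\item If $n\equiv5\pmod6$ then $|D|=2$. If $n\equiv1\pmod6$ then $|D|=3$, and $D$ contains two differences of the form $d,2d$.
\item For every $j\in[0,s]$, some $j$ of the triples have an admissible union.
\end{enumerate}
\end{lemma}
\begin{proof}
We use nested families of the kind found in Skolem sequences. Put
\[
\mathcal A(c,k)=\big\{\{2i,c-i,c+i\}\mid 1\leq i\leq k,\ i\equiv k\!\!\pmod2\big\}.
\]
Take $\mathcal A(c,k)\cup\mathcal A(c',k')$ with the parameters below, where $e=2$ if $n\equiv9,11\pmod{20}$ and $e=1$ otherwise. Congruences in the table are modulo 20.
{\footnotesize
\[
\begin{array}{|l|l|c|c|c|c|l|}\hline
n&\text{Condition}&c&k&c'&k'&D\\ \hline
12u+5&&2u+1&2u&h+e&2u-1&2u+1,\ 4u+1+e\\
12u+7&&2u+1&2u&h+e&2u-1&2u+1,\ 4u+2,\ 4u+2+e\\
12u+11&5\nmid n&2u+1&2u&h+e&2u+1&2u+1,\ 4u+2+e\\
12u+11&5\mid n,\ u\text{ odd}&2u+2&2u+1&h+2&2u&4u+5,\ h-1\\
12u+11&5\mid n,\ u\text{ even}&2u+4&2u+1&h+2&2u&1,\ h-1\\
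12u+1&n\not\equiv\pm1,\ u\text{ even}&2u&2u-1&h+1&2u-2&4u,\ 4u+1,\ h\\
12u+1&n\not\equiv\pm1,\ u\text{ odd}&2u+2&2u-1&h+1&2u-2&1,\ 4u,\ h\\
12u+1&n\equiv\pm1&2u+1&2u-2&h+1&2u-1&1,\ 2,\ h-1\\ \hline
\end{array}
\]}
In the last line only, replace the first triple $\{2,h,h-1\}$ of the second family by $T=\{2u+1,4u,h\}$.

{\em The partition.} The members $2i$ of the two families give the even numbers up to $2\max(k,k')$. The members $c\pm i$ give the odd numbers from $c-k$ to $c+k$, omitting $c$ if $k$ is even. If $c'=h+1$, the members $c'\pm i$ give the differences $[h-k',h]$, omitting $h$ if $k'$ is even. If $c'=h+2$, they give $[h-k'-1,h]\setminus\{h-k'\}$, omitting $h-1$ if $k'$ is even. In each line these sets are disjoint and, after the replacement in the last line, leave exactly $D$.

For each $d\in D$, the element $6d$ is congruent modulo $n$ to one of $\pm1,\pm2,-3,\pm4,6,8,-9,12$, or to $-5$ or $10$ with $5\nmid n$. So $d$ is a unit. When $|D|=3$, the required pair $d,\pm2d$ is $(2u+1,4u+2)$, $(4u,4u+1)$, $(h,1)$ or $(1,2)$. This proves property 1.

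{\em Admissibility.} Two consecutive triples of one family split into three pairs whose members differ by $4$, $2$ and $2$. The first triple of each family has $i\leq3$, so it splits into the unit $2i$ and the pair $\{c-i,c+i\}$ or $\{c'-i,c'+i\}$. Hence every initial segment of either family has an admissible union. The triple $T$ consists of units, since $6T=\{5,-2,-3\}$ and $5\nmid n$ in the last line. This proves property 2.

{\em Goodness.} We first show that no member of a triple is $\pm2$ times another. This is clear for $T$, as $n\geq61$ there. For a triple $\{2i,c-i,c+i\}$ of distinct differences, such a relation implies
\begin{equation}\label{bad}
c\equiv\pm2i,\qquad c\equiv\pm5i\qquad\text{or}\qquad i\equiv\pm3c\pmod n.
\end{equation}

In the first family $i<c$, $5i+c<n$ and $i+3c<n$, so (\ref{bad}) forces $c=2i$ or $c=5i$. Both are impossible, since either $c$ is odd and $i$ is even, or $4\mid c$ and $i$ is odd.

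In the second family $2c'=n+\epsilon$ with $\epsilon\in\{1,3\}$, and (\ref{bad}) becomes $4i\equiv\pm\epsilon$, $10i\equiv\pm\epsilon$ or $2i\equiv\pm3\epsilon$. Here $4i+\epsilon<n$, $2i+3\epsilon<n$ and $10i+\epsilon<2n$. By parity, the only possibility is $10i=n\pm\epsilon$. For odd $i$ this needs $n\equiv10\pm\epsilon\pmod{20}$, and for even $i$ it needs $n\equiv\pm\epsilon\pmod{20}$. The table excludes both.

It follows that, in the circulant of each triple, the neighbours of a vertex induce a chordless 6-cycle. So the circulant contains no $K_4$, and its components are not of the form $\langle1,2,3\rangle_N$.

We now determine the order $N$ of these components. The centre $c'$ is a unit. So is $c$, except possibly in the fifth and seventh lines, where $6c=n+13$ and $6c=n+11$. Hence either $N=n$, or $N$ is $n/13$ or $n/11$ and satisfies $N\equiv11\pmod{12}$. By Theorem~\ref{torus}, all the triples are good when $n\neq37$.

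For $n=37$ the triples are $\{2,7,9\}$, $\{5,6,11\}$, $\{3,10,13\}$, $\{4,16,17\}$ and $\{8,14,15\}$. Multiplying them by $7,2,16,3,6$ respectively moves them into $[10,27]$. Splitting $\Z_{37}$ into four intervals of at most ten elements then gives the 4-colourings.
\end{proof}

\begin{lemma}\label{large}
If $n\geq23$ and $n\neq25$, then every $\beta\in[1,h-1]$ is realized.
\end{lemma}
\begin{proof}
Take the partition of Lemma~\ref{triples} and write $\beta=3j+\beta_0$ with $\beta_0\in\{1,2,3\}$. Then $j\leq s$. We first use the inner differences in $D$ and some of the cross edges to obtain exactly $\beta_0$ $C_n$-factors.
\begin{itemize}
\item If $\beta_0=|D|$, split $C_3[n]$ into the rows $(x,x,-2x)$.
\item If $\beta_0=|D|-1$, absorb one $d\in D$ with a 1-window of step $d/2$.
\item If $\beta_0=3$ and $|D|=2$, do the same and also take one twisted pair.
\item If $\beta_0=1$ and $|D|=3$, absorb $d$ and $2d$ with a 2-window of step $d/2$.
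\end{itemize}
The last three steps use Lemmas~\ref{bose} and \ref{tile}. Each unabsorbed member of $D$ is a unit, and so gives a $C_n$-factor. In every case the remaining cross edges form at least $n-5>s$ row factors.

Now choose $j$ triples with an admissible union. Their inner edges give $3j$ $C_n$-factors. Absorb each of the other triples by Lemma~\ref{good}, using a different row factor for each.
\end{proof}

\subsection{Cases $n=11,13,17,19,25$}

\begin{lemma}\label{small}
For $n\in\{11,13,17,19,25\}$, every $\beta\in[1,h-1]\cup\{h+1,h+3\}$ is realized.
\end{lemma}
\begin{proof}
By Lemma~\ref{middle}, it remains to treat $\beta\leq h-2$, together with $\beta=8$ for $n=11$ and $\beta=11$ for $n=17$. We use two constructions.

{\em First construction.} Suppose that $K_n$ decomposes into $b$ Hamiltonian cycles and $h-b+1$ sets of vertex-disjoint triangles. Take any $C_3$-factor of $C_3[n]$ as the columns, and use the columns to copy this decomposition into all three layers. By Lemma~\ref{colour} with $r=h-b$, the triangles and the columns have a $C_3$-factorization. So $b+\beta'$ is realized whenever $\beta'<n$ and $(n-\beta',\beta')\in\HWP(C_3[n];3,n)$.

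If $b\geq1$, label $K_n$ so that one of the Hamiltonian cycles is $\langle2\rangle_n$. Apply Lemma~\ref{tile} with $\delta=1$, and shift the layers so that one of its rows is $(0,0,0)$. Use this row for the columns and absorb $\langle2\rangle_n$ by Lemma~\ref{bose}. This realizes $b-1$ and $b+1$.

For $n=19,25$, a Hanani triple system \cite{VSS} is such a decomposition with $b=0$. For $n=11,17$, Appendix~\ref{app} gives one with $b=2$. With Theorem~\ref{C3n}, this settles everything except $n=13$ with $\beta\leq4$, and $(n,\beta)=(17,5),(19,1),(19,3),(25,1),(25,3)$.

{\em Second construction.} This varies a construction of Ray-Chaudhuri and Wilson \cite{RW}. Let $\lambda_0,\lambda_1,\lambda_2$ be units such that each $\mu_i=\lambda_{i+1}-\lambda_i$ is a unit. Write $y^{(i)}$ for the vertex $i_{\lambda_iy}$. The edge $y^{(i)}z^{(i+1)}$ has difference $\mu_i\rho$, where $\rho=(\lambda_{i+1}z-\lambda_iy)/\mu_i$, and we call $\rho$ its {\em index}. Suppose that some triangles partition $\{y^{(i)}\mid y\in Y,\ i\in\Z_3\}$ and that, for each $i$,
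\begin{itemize}
\item their inner edges in layer $i$ have distinct differences, forming a set $\lambda_i\Delta$;
\item their edges from layer $i$ to layer $i+1$ have distinct indices, forming a set $J\subseteq Y$.
\end{itemize}
Here $\Delta$ and $J$ do not depend on $i$. Add the triangles $(y^{(0)},y^{(1)},y^{(2)})$ for $y\notin Y$, whose edges have index $y$. We obtain a $C_3$-factor whose $n$ translates are edge-disjoint. The unused cross edges form the rows $(\mu_0\rho,\mu_1\rho,\mu_2\rho)$, $\rho\in Y\setminus J$. So if the complement of $\Delta$ in $[1,h]$ is admissible, then $h-|\Delta|$ is realized. Appendix~\ref{app} lists such triangles for all the remaining cases.
\end{proof}

\subsection{Case $\alpha=2$}

\begin{lemma}\label{alpha2}
We have $(2,3h-1)\in\HWP(3n;3,n)$.
\end{lemma}
\begin{proof}
We refer to the triangle $(0_y,1_y,2_y)$ as column $y$. Let $p=2$ if $n\equiv1\pmod3$, and $p=4$ otherwise.

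{\em The two $C_3$-factors.} Cover $\Z_n$ cyclically by $(n+p)/3$ triangles $\{j,j+1,j+2\}$, with consecutive triangles disjoint except at $p$ junctions, where they share an end point. Let $X$ be the set of shared points. Since $(n+p)/3>p$, we can 2-colour the triangles so that those which meet have different colours. The triangles of one colour, taken in all three layers, together with the columns they miss, form a $C_3$-factor. These two factors use every column outside $X$, and none in $X$.

The other edges of $\langle1,2\rangle_n$ form one cycle $C$ on $\Z_n\setminus X$ (compare \cite{Bryant}). Indeed, the middle points $j$ and $j'$ of consecutive triangles are joined by the edge $jj'$ if the triangles meet, and by the path $j,j+2,j+1,j'$ if they do not. The inner differences $[3,h]$ give $C_n$-factors.

Orient $C$ and let $f_1,\ldots,f_7$ be consecutive edges of it; note that $n-p\geq7$. Use the points of $X$ to subdivide $f_1$ and $f_3$, and also $f_5$ and $f_7$ if $p=4$. Relabel the columns so that the resulting cycle is $(0,1,\ldots,n-1)$. The unused cross edges between different columns are still those of nonzero difference, and the differences $\pm[3,h]$ give $C_n$-factors. What remains is the three copies of $C$, the columns in $X$, and the cross edges of differences $\pm1,\pm2$. We split these into five $C_n$-factors. Say that an edge from $i_y$ to $(i+\sigma)_{y'}$, where $y'-y\in\{1,2\}$, has {\em slope} $\sigma\in\Z_3$.

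{\em Three factors following $C$.} Consider a subdivided edge $a,z,b$ of $C$, where $a=z-1$ and $b=z+1$. Put $\epsilon=1$ for $f_1,f_5$ and $\epsilon=-1$ for $f_3,f_7$. For $s\in\Z_3$, let $\Pi(s)$ consist of the three disjoint paths
\[
s_a,(s+\epsilon)_b;\qquad (s+\epsilon)_a,(s-\epsilon)_z,s_b;\qquad (s-\epsilon)_a,(s+\epsilon)_z,s_z,(s-\epsilon)_b.
\]
As $s$ varies, they use exactly once each edge of column $z$, each cross edge from $a$ to $z$ or from $z$ to $b$, and each edge of slope $\epsilon$ from $a$ to $b$. Along any other edge of $C$ the whole $K_{3,3}$ is available, and we describe a perfect matching there by a permutation of the layers.

Let $U_s$ consist of $\Pi(s)$ on $f_1$, the matching $i\mapsto2s-1-i$ on $f_2$, and $\Pi(s)$ on $f_3$. Its three paths start in layers $s$, $s+1$, $s+2$, and contain $0+2$, $1+1$, $2+0$ vertices over $X$ respectively. They induce the permutation $i\mapsto2s+1-i$. Extend $U_s$ as follows.
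\begin{itemize}
\item If $p=2$, use $i\mapsto2s+1-i$ on $f_4$, and $i\mapsto i+s$ on each of $f_5,f_6,f_7$.
\item If $p=4$, use $i\mapsto i-s$ on $f_4$, and a copy of $U_{-s}$ on $f_5,f_6,f_7$.
\end{itemize}
On the remaining $n-p-7$ edges of $C$, an even number, use $i\mapsto i+s$ and $i\mapsto i-s$ alternately. The composite permutation is the identity, and each of the three resulting cycles has $p$ vertices over $X$. So each $s$ gives a $C_n$-factor. These three factors are edge-disjoint, and they use all the remaining edges except some over the cycle $\langle2\rangle_n$.

{\em The last two factors.} Two slopes remain over each edge of $\langle2\rangle_n$. They are $0$ and $-\epsilon$ over the subdivided edges of $C$, and $\pm1$ elsewhere. Their total is zero. Choose one slope over each edge so that the chosen slopes sum to zero. This is possible because $\pm1\pm1$ takes every value in $\Z_3$. The other slopes then also sum to zero, so both choices give $C_n$-factors.
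\end{proof}

\section{Main Theorem}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary, by the degree count and \cite{ABBE}. For sufficiency, Theorem~\ref{uniform} covers $m=n$, and Theorem~\ref{357} covers $(m,n)=(3,5),(3,7)$. We exclude these cases.

Let $t=1$. By Theorem~\ref{known}, we need only consider $\beta\in[1,h-1]\cup\{h+1,h+3\}$, and $\alpha\in\{2,4\}$ when $m=3$. Theorem~\ref{m5} deals with $m\geq5$, and Lemma~\ref{div3} with $m=3$ and $3\mid n$. Otherwise $m=3$, $\gcd(n,6)=1$ and $n\geq11$, and Lemmas~\ref{middle}, \ref{large}, \ref{small} and \ref{alpha2} cover all of these values.

Let $t>1$. By Theorem~\ref{known}, we may assume that $\beta\in\{1,3\}$. Split $K_{mnt}$ into $t$ disjoint copies of $K_{mn}$ and $K_t[mn]$. Place a solution with $\beta$ $C_n$-factors on each copy, and take a $C_m$-factorization of $K_t[mn]$ from Theorem~\ref{uniform}.
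\end{proof}

If both kinds of factor occur, then $m$ and $n$ both divide $v$. We therefore have the following.

\begin{cor}
Let $n>m\geq3$ be coprime odd integers, let $v$ be odd, and let $\alpha,\beta\geq1$. Then $(\alpha,\beta)\in\HWP(v;m,n)$ if and only if $mn\mid v$, $\alpha+\beta=(v-1)/2$ and $(v,\alpha,\beta)\neq(15,6,1)$.
\end{cor}

\section{Conclusion}

Among all the possible exceptions in the main theorem of \cite{BDT17}, only the known instance of order 15 is a true exception. It is shown in \cite{BDT17} that $C_m[n]$ cannot contain exactly one $C_n$-factor, with all other factors $C_m$-factors, when $m\nmid n$. Our constructions avoid this obstruction by taking that factor inside the layers and absorbing the other inner edges.

We have not treated even orders, nor the odd orders that are multiples of ${\rm lcm}(m,n)$ but not of $mn$. The latter arise only when $\gcd(m,n)>1$, and they include the case in which one of the factors is a Hamiltonian cycle.

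\appendix
\section{Data for Lemma~\ref{small}}\label{app}

\noindent{\bf First construction, $n=11$.} The four sets of triangles are
\[
\begin{array}{ll}
\{0,4,9\},\{1,3,7\},\{6,8,10\};&\{0,3,6\},\{1,5,8\},\{2,4,7\};\\
\{0,2,8\},\{1,4,10\},\{3,5,9\};&\{2,6,9\},\{5,7,10\}.
\end{array}
\]
The Hamiltonian cycles are $(0,1,\ldots,10)$ and $(0,5,2,10,3,8,4,6,1,9,7)$.

\medskip\noindent{\bf First construction, $n=17$.} The points are $a_i,b_i$ ($i\in\Z_6$), $w_i$ ($i\in\Z_3$) and $u_i$ ($i\in\Z_2$). Six sets of triangles are obtained by adding $0,\ldots,5$ to the subscripts of
\[
\{u_0,w_0,a_0\},\ \{u_1,a_2,b_5\},\ \{w_1,a_5,b_1\},\ \{w_2,a_1,b_0\},\ \{a_3,b_3,b_4\}.
\]
The seventh consists of $\{a_i,a_{i+2},a_{i+4}\}$ and $\{b_i,b_{i+2},b_{i+4}\}$, $i=0,1$. The Hamiltonian cycles are
\begin{align*}
&(b_4,b_1,u_0,u_1,b_2,b_5,w_0,w_2,w_1,b_0,b_3,a_5,a_2,a_3,a_4,a_1,a_0),\\
&(b_0,u_1,b_4,w_2,b_1,a_3,a_0,a_5,a_4,b_2,w_0,w_1,b_3,u_0,b_5,a_1,a_2).
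\end{align*}

\medskip\noindent{\bf Second construction.} Each symbol in the table stands for three triangles, one for each $i\in\Z_3$:
\begin{itemize}
\item $\{a,b,c\}$ stands for $(a^{(i)},b^{(i)},c^{(i)})$;
\item $(a,b;c)^+$ stands for $(a^{(i)},b^{(i)},c^{(i+1)})$;
\item $(a,b;c)^-$ stands for $(a^{(i+1)},b^{(i+1)},c^{(i)})$.
\end{itemize}
The set $Y$ consists of all the numbers listed under ``Triangles''.
{\footnotesize
\[
\begin{array}{|c|c|c|l|l|l|}\hline
n&\beta&\lambda_0,\lambda_1,\lambda_2&\text{Triangles}&J&[1,h]\setminus\Delta\\ \hline
13&1&1,3,9&\{0,1,4\},\ (5,7;6)^+,\ (2,8;12)^+&0,1,4,12&5\\
13&2&1,3,9&\{0,1,4\},\ (2,8;12)^+&1,4&2,5\\
13&3&1,3,9&\{0,1,4\}&\emptyset&2,5,6\\
13&4&1,3,9&(5,7;6)^+,\ (0,9;12)^+&0,5,7,12&1,3,5,6\\ \hline
17&5&1,2,3&\{0,1,3\}&\emptyset&4,5,6,7,8\\ \hline
19&1&1,7,11&\{6,9,10\},\ \{4,11,13\},&0,4,9,10&8\\
&&&(3,16;0)^+,\ (2,7;1)^+&&\\
19&3&1,7,11&\{6,9,10\},\ \{4,11,13\}&\emptyset&5,6,8\\ \hline
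25&1&1,4,-2&\{4,11,14\},\ \{16,18,22\},\ \{7,8,19\},&1,4,11,16&8\\
&&&(1,6;21)^+,\ (3,12;0)^-&&\\
25&3&1,4,-2&\{4,11,14\},\ \{16,18,22\},\ \{7,8,19\}&\emptyset&5,8,9\\ \hline
\end{array}
\]}

\end{document}
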